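\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\KV}{K_0(\operatorname{Var}_\CC)}
\newcommand{\HS}{\operatorname{HS}}
\newcommand{\KH}{K_0^{\oplus}(\HS)}
\newcommand{\Cur}{\mathsf{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
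\DeclareMathOperator{\Hdg}{Hdg}
\DeclareMathOperator{\Hg}{Hg}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\spe}{sp}

\title[Twisted cubics, conics and symmetric powers]{Twisted cubics, conics and symmetric powers in the Grothendieck ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We disprove Popov's conjectural $Y$--$Z(Y)$ relation, the analogue for twisted cubics of the Galkin--Shinder relation for lines. For a very general complex cubic fourfold $Y$, we show that the class of the Lehn--Lehn--Sorger--van Straten eightfold $Z(Y)$ in the Grothendieck ring of varieties is not a polynomial in $\LL$ and the symmetric powers of $Y$. This remains so after multiplication by any non-zero polynomial in $\LL$. We prove the same statement for the two double EPW sextics of a very general Gushel--Mukai fourfold. The obstruction comes from integral Hodge structures.
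\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\KV$ be the Grothendieck ring of complex varieties. It has a generator $[X]$ for every variety $X$ and a relation $[X]=[W]+[X\setminus W]$ for every closed subvariety $W\subset X$, and its product is induced by the product of varieties. We write $\LL\coloneqq[\mathbb{A}^1]$, and $X^{(n)}$ for the $n$-th symmetric power of $X$.

\begin{definition}
For a smooth projective variety $X$, we denote by $R_X\subset\KV$ the subring generated by $\LL$ and the classes $[X^{(n)}]$, $n\geq1$.
\end{definition}

Galkin and Shinder \cite{GS14} found that this ring sees the lines on a cubic hypersurface. For a smooth cubic fourfold $Y$ with Fano variety of lines $F(Y)$, their relation is
\begin{equation}\label{eq:GS}
\LL^2[F(Y)]=[Y^{(2)}]-(1+\LL^4)[Y].
\end{equation}
Koll\'ar asked whether there are similar formulae for higher symmetric powers, in particular for the fourth one, see \cite[\S1.2]{Pop18}. A general quadruple of points spans a $\PP^3$, and so does a twisted cubic. The natural replacement for $F(Y)$ is therefore the hyperk\"ahler eightfold $Z(Y)$, which Lehn, Lehn, Sorger and van Straten \cite{LLSvS17} constructed from the twisted cubics on a cubic fourfold $Y$ containing no plane.

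The main question of Popov's paper \cite[\S1.4]{Pop18} is whether there is a formula of degree four with $Z(Y)$, where $[Y^{(n)}]$ has degree $n$. For cubic surfaces he showed that no such formula holds over all fields. For cubic fourfolds he predicted a positive answer.

\begin{conjecture}[{\cite[\S1.5]{Pop18}}]\label{conj:Popov}
For a smooth cubic fourfold $Y$ containing no plane, we have\footnote{In \cite{Pop18} the last term is printed with a minus sign. The plus sign is the one that gives the correct Euler characteristic $25650$. Our results apply to both versions.}
\begin{align*}
\LL^4[Z(Y)]={}&[Y^{(4)}]-(1+\LL^2+\LL^4)[Y^{(3)}]+\LL^2[Y][Y^{(2)}]\\
&-(\LL^2+\LL^6)[Y]^2+\LL^4[Y^{(2)}]+(\LL^2+\LL^6+\LL^{10})[Y].
\end{align*}
\end{conjecture}

This formula holds for general Pfaffian cubics, and it always holds on the level of rational Hodge structures (Remark \ref{rem:evidence}). We show that it is nevertheless false, and that it cannot be repaired by changing the coefficients or by allowing higher symmetric powers.

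\begin{theorem}[Theorem \ref{thm:cubic}]\label{thm:cubic intro}
Let $Y$ be a very general cubic fourfold and let $f\in\Z[t]$ be non-zero. Then
\[
f(\LL)\,[Z(Y)]\notin R_Y.
\]
In particular, Conjecture \ref{conj:Popov} is false.
\end{theorem}

The theorem also applies to infinitely many other moduli spaces of objects in the Kuznetsov component of $Y$. Popov allows the coefficient of $[Z(Y)]$ in a formula to involve symmetric powers. His question for fourfolds has a negative answer in this generality as well.

\begin{corollary}[Corollary \ref{cor:degree four}]
For a very general cubic fourfold $Y$, there is no non-zero polynomial relation between $\LL$, the classes $[Y^{(n)}]$ and $[Z(Y)]$ which is linear in $[Z(Y)]$ and has degree at most four in the symmetric powers.
\end{corollary}

Another place to look for an analogue of \eqref{eq:GS} is a Gushel--Mukai fourfold $X$. It has two associated hyperk\"ahler fourfolds, the double EPW sextics $\widetilde Y_A$ and $\widetilde Y_{A^\perp}$, and the second one is built from the conics on $X$ \cite{OG06,IM11}. On the level of derived categories the analogy with lines works. Kemboi and Segal \cite{KS25} proved that $D^b(F(Y))$ is the symmetric square of the Kuznetsov component of $Y$, and Li Bassi \cite{LB26} proved the corresponding statement for the double EPW sextics. In the Grothendieck ring the analogy fails.

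\begin{theorem}[Theorem \ref{thm:GM}]\label{thm:GM intro}
Let $X$ be a very general Gushel--Mukai fourfold and let $f\in\Z[t]$ be non-zero. Then neither $f(\LL)[\widetilde Y_A]$ nor $f(\LL)[\widetilde Y_{A^\perp}]$ lies in $R_X$.
\end{theorem}

We use the realisation of $\KV$ in the split Grothendieck group of integral Hodge structures, which Efimov \cite{Efi18} applied to $\LL$-equivalence. The idea that this realisation detects the gluing between algebraic and transcendental classes is due to Meinsma \cite{Mei24,Mei25}. Meinsma and Moschetti \cite[\S2.3]{MM25} computed the gluing groups of $H^4(Y,\Z)$ and $H^2(F(Y),\Z)$. For very general $Y$ both have order $3$, whereas the transcendental part of $H^2(Z(Y),\Z)$ splits off.

The difficulty is to show that such a split summand occurs in no element of $R_Y$. The symmetric powers of $Y$ are singular, and their rational cohomology contains many copies of the transcendental part of $H^4(Y,\Q)$. We handle all of them at once by deforming $Y$ to one of the rational cubic fourfolds of Addington, Hassett, Tschinkel and V\'arilly-Alvarado \cite{AHTV19}. There the symmetric powers are controlled by the Hilbert schemes of points of a K3 surface. We construct a $3$-adic element of order $3$ in the Hodge group which permutes a basis of the cohomology of every one of these Hilbert schemes, using the bases of Qin--Wang and Li--Qin \cite{QW05,LQ08}. It permutes no basis of the primitive cohomology of the cubic. For Gushel--Mukai fourfolds the same argument works at the prime $2$.

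The Hilbert scheme $M_3(Y)$ of generalised twisted cubics is an \'etale locally trivial $\PP^2$-fibration over a blow-up of $Z(Y)$. Since we do not control its class, the following variant is left open.

\begin{question}
Is there a non-zero $f\in\Z[t]$ such that $f(\LL)[M_3(Y)]\in R_Y$?
\end{question}

\section{Preliminaries}

Varieties are reduced and quasi-projective, and are defined over $\CC$ unless we say otherwise. We write $H^i(X)$ for $H^i(X,\Z)$ modulo torsion, and $M_p\coloneqq M\otimes\Z_p$ for an abelian group $M$.

\subsection{Lattice theory}

Let $g$ generate a cyclic group of prime order $p$. A $\Z_p[g]$-module which is free of finite rank over $\Z_p$ is a direct sum of copies of $\Z_p$, $\Z_p[\zeta_p]$ and $\Z_p[g]$, see \cite[\S34]{CR81}. Of these three, only $\Z_p[\zeta_p]$ has non-zero first cohomology. This gives the following criterion.

\begin{lemma}\label{lem:permutation}
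Such a module $N$ has a $\Z_p$-basis permuted by $g$ if and only if $H^1(\langle g\rangle,N)=0$.\qed
\end{lemma}

\begin{lemma}\label{lem:g}
Let $H$ be a unimodular lattice and let $A\subset H$ be a primitive non-degenerate sublattice. Assume that $T\coloneqq A^\perp$ is even and that $\rk T\geq\rk A+5$. Let $e\in A$ satisfy
\[
e^2=p\in\{2,3\},\qquad e\cdot A\subset p\Z.
\]
Then there is an element $g\in\SO(T\otimes\Q_p)$ of order $p$ which, extended by the identity on $A$, has the following properties:
\begin{enumerate}
\item $g-1$ has rank $2$;
\item $g$ preserves $H_p$, and $H^1(\langle g\rangle,H_p)=0$;
\item $H^1(\langle g\rangle,(e^\perp)_p)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The restriction map $H\to A^\vee$ is surjective, so there is an $x\in H$ with $x\cdot a=(e\cdot a)/p$ for all $a\in A$. Put $w\coloneqq e-px\in T$. As $x\cdot e=1$, we get $w^2=p\varepsilon$, where $\varepsilon\coloneqq px^2-1$ is a $p$-adic unit. In particular $w\notin pH$.

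The lattice $T'\coloneqq(A+\Z w)^\perp$ has rank $\rk T-1$, and its discriminant group is generated by $\rk A+1$ elements. Hence $T'_p$ has an even unimodular orthogonal summand of rank at least $3$, and so it contains a hyperbolic plane. Choose a primitive vector $y$ in this plane with $y^2=2\varepsilon$ if $p=2$, and $y^2=\varepsilon$ if $p=3$. Some vector of the plane pairs to $1$ with $y$ and to $0$ with $w$. Thus $w$ and $y$ are linearly independent modulo $p$, and $P\coloneqq\Z_pw\oplus\Z_py$ is primitive in $H_p$. By unimodularity, the orthogonal projection $\pi$ to $P\otimes\Q_p$ maps $H_p$ onto
\[
P^\vee=\Z_p\frac{w}{p}\oplus\Z_p\frac{y}{y^2}.
\]

Let $g$ be the identity on $P^\perp$. On $P$, let $g=-1$ if $p=2$, and let
\[
g(w)=-\tfrac12(w+3y),\qquad g(y)=\tfrac12(w-y)
\]
if $p=3$. This is an isometry of order $p$ and determinant $1$ which fixes no non-zero vector of $P$, so (1) holds. Moreover, $g-1$ maps $P^\vee$ isomorphically onto $P$. This is clear for $p=2$. For $p=3$, the images $-\frac12(w+y)$ of $w/3$ and $\frac12(w-3y)$ of $y$ form a basis of $P$.

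Now let $N$ be any submodule with $P\subset N\subset H_p$. Since $(g-1)N=(g-1)\pi(N)\subset P$, it is preserved by $g$. The kernel of $1+g+\dots+g^{p-1}$ on $N$ is $P$, and therefore
\[
H^1(\langle g\rangle,N)=P/(g-1)\pi(N)\simeq P^\vee/\pi(N).
\]
For $N=H_p$ this group vanishes. For $z\in(e^\perp)_p$ we have $z\cdot w=-p\,(z\cdot x)$, so $\pi((e^\perp)_p)\neq P^\vee$. This proves (2) and (3).
\end{proof}

\subsection{Cubic fourfolds and Gushel--Mukai fourfolds}\label{sec:fourfolds}

For a smooth projective fourfold $X$, let $A(X)\subset H^4(X)$ be the lattice of Hodge classes and let $T(X)\coloneqq A(X)^\perp$. Cubic fourfolds and Gushel--Mukai fourfolds have no odd cohomology, and their middle cohomology is of K3 type, that is, $h^{4,0}=0$ and $h^{3,1}=1$.

Let $Y$ be a cubic fourfold with hyperplane class $h$. Then $(h^2)^2=3$, and $(h^2)^\perp\subset H^4(Y)$ is an even lattice of rank $22$. The Mukai lattice of the Kuznetsov component of $Y$ contains a sublattice $A_2=\langle\lambda_1,\lambda_2\rangle$ of Hodge classes, with $\lambda_i^2=2$ and $\lambda_1\cdot\lambda_2=-1$. Up to a Tate twist, the Hodge structure $A_2^\perp$ is isomorphic to $(h^2)^\perp$ \cite[Proposition 2.3]{AT14}.

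For a primitive $v\in A_2$ and a $v$-generic stability condition $\sigma$ in the distinguished component, the moduli space $M_\sigma(v)$ is a projective hyperk\"ahler manifold with $H^2(M_\sigma(v))\simeq v^\perp$ \cite[Theorem 29.2]{BLM+21}. If $Y$ contains no plane, then $Z(Y)$ is such a moduli space, with $v=2\lambda_1+\lambda_2$ and $v^2=6$ \cite{LPZ23}.

\begin{lemma}\label{lem:H2 cubic}
If $v\in A_2$ is primitive and $3\mid v^2$, then a Tate twist of $(h^2)^\perp$ is a direct summand of the integral Hodge structure $H^2(M_\sigma(v))$.
\end{lemma}

\begin{proof}
Write $v=a\lambda_1+b\lambda_2$. Since $v^2=2(a+b)^2-6ab$, we have $3\mid a+b$, and so $v/3$ generates $A_2^\vee/A_2$. Let $z\in v^\perp$, and let $z'\in A_2^\vee$ be its orthogonal projection. Then $z'$ pairs integrally with $A_2+\Z\frac v3=A_2^\vee$, so $z'\in A_2$. Hence $v^\perp=A_2^\perp\oplus(v^\perp\cap A_2)$.
\end{proof}

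By a Gushel--Mukai fourfold we mean a smooth fourfold $X$ cut out of $\Gr(2,5)\subset\PP^9$ by a hyperplane and a quadric. We refer to \cite{DIM15} for the following facts. The restrictions of Schubert classes
\[
e_1\coloneqq\sigma_{1,1}|_X,\qquad e_2\coloneqq(\sigma_2-\sigma_{1,1})|_X
\]
satisfy $e_1^2=e_2^2=2$ and $e_1\cdot e_2=0$. They span a primitive sublattice of $H^4(X)$, whose orthogonal complement $\Lambda$ is even of rank $22$.

For general $X$, the double EPW sextics $\widetilde Y_A$ and $\widetilde Y_{A^\perp}$ are hyperk\"ahler fourfolds of $\mathrm{K3}^{[2]}$-type with a polarisation of square $2$ \cite{OG06}. Up to sign and a Tate twist, their primitive second cohomology is Hodge isometric to $\Lambda$. For $\widetilde Y_A$ this is \cite[Theorem 5.1]{DK19}, and for $\widetilde Y_{A^\perp}$ it then follows from \cite{OG08}.

\begin{lemma}\label{lem:H2 GM}
Let $M$ be $\widetilde Y_A$ or $\widetilde Y_{A^\perp}$. Then $H^2(M)$ is isomorphic, as an integral Hodge structure, to a Tate twist of $e_1^\perp$ or of $e_2^\perp$.
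\end{lemma}

\begin{proof}
Since $H^4(X)$ is unimodular, it is generated over $\Z e_1\oplus\Z e_2\oplus\Lambda$ by two vectors $\frac12e_i+t_i$, where $t_1,t_2$ form a basis of $\Lambda^\vee/\Lambda\simeq(\Z/2)^2$. Modulo $\Z$ we have $t_i^2\equiv\frac12$ and $(t_1+t_2)^2\equiv0$.

Let $\ell$ be the polarisation of $M$, and identify $\ell^\perp$ with $\Lambda$. The lattice $H^2(M)$ has discriminant $2$, so it contains $\Z\ell\oplus\Lambda$ with index $2$. It is generated over this sublattice by a vector $\frac12\ell+t$, where $t\in\Lambda^\vee$ and $t^2\equiv\frac12$ modulo $\Z$. We may therefore take $t=t_i$ for some $i$. Sending $\ell$ to $e_i$ gives an isomorphism of $H^2(M)$ with $e_j^\perp$, where $j\neq i$.
\end{proof}

\subsection{Hodge realisation and symmetric powers}

Let $\HS$ be the category of finite direct sums of torsion-free polarisable integral Hodge structures. Let $\KH$ be its Grothendieck group with respect to direct sums, which is a ring under the tensor product. By Bittner's theorem \cite{Bit04}, there is a ring homomorphism
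\[
\Hdg\colon\KV\to\KH
\]
with $\Hdg[X]=[H^*(X)]$ for smooth projective $X$, see \cite[\S3]{Efi18}. We also write $\LL$ for the class $\Hdg(\LL)=[\Z(-1)]$.

The series $\zeta_X(t)\coloneqq\sum_n[X^{(n)}]t^n$ extends to all classes $x\in\KV$, in such a way that $\zeta_{x+y}=\zeta_x\zeta_y$. By \cite[Lemma 4.4 and Theorem 1.1]{Got01}, we have
\begin{equation}\label{eq:Gottsche}
\zeta_{\LL x}(t)=\zeta_x(\LL t),\qquad
\sum_{n\geq0}[S^{[n]}]t^n=\prod_{k\geq1}\zeta_S(\LL^{k-1}t^k),
\end{equation}
where $S^{[n]}$ is the Hilbert scheme of $n$ points on a smooth projective surface $S$.

We denote by $\Cur\subset\KV$ the $\Z[\LL]$-submodule generated by the varieties of dimension at most one. It is already generated by $1$ and the smooth connected projective curves, and it contains the class of every birationally ruled surface.

\begin{lemma}\label{lem:curves}
Let $c\in\Cur$, and assume that the part of $\Hdg(c)$ of odd weight vanishes. Then $\Hdg(\zeta_c(t))$ has coefficients in $\Z[\LL]$.
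\end{lemma}

\begin{proof}
Let $C$ be a smooth connected projective curve. We first check the integral form of Macdonald's formula \cite{Mac62}:
\begin{equation}\label{eq:Macdonald}
H^k(C^{(n)})\simeq\bigoplus_{\substack{a+2q=k\\ a+q\leq n}}\bigl({\textstyle\bigwedge^a}H^1(C)\bigr)(-q).
\end{equation}
For $n\gg k$ this holds because $C^{(n)}$ is a projective bundle over the Jacobian. Each $C^{(n)}$ is an ample divisor in $C^{(n+1)}$. By the Lefschetz theorem, the restriction $H^k(C^{(n+1)})\to H^k(C^{(n)})$ is injective with torsion-free cokernel for $k\leq n$. The ranks agree by \cite{Mac62}, so it is an isomorphism. This proves \eqref{eq:Macdonald} for $k\leq n$. The case $k>n$ follows from Poincar\'e duality, as $H^1(C)^\vee\simeq H^1(C)(1)$.

The assignment $\lambda_t[M]\coloneqq\sum_a[\bigwedge^aM]t^a$ is a homomorphism from the additive group of $\KH$ to $1+t\KH[[t]]$. By \eqref{eq:Gottsche} and \eqref{eq:Macdonald},
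\[
\Hdg\bigl(\zeta_{\LL^j[C]}(t)\bigr)=\frac{\lambda_t[H^1(C)(-j)]}{(1-\LL^jt)(1-\LL^{j+1}t)}.
\]
Hence, for every $c\in\Cur$, the series $\Hdg(\zeta_c(t))$ is the product of $\lambda_t(\Hdg(c)^{\mathrm{odd}})$ with a series in $\Z[\LL][[t]]$.
\end{proof}

\begin{proposition}\label{prop:Hilbert ring}
Let $X$ be a smooth projective variety with vanishing odd Betti numbers. Assume that $[X]-\LL[S]\in\Cur$ for a smooth projective surface $S$ with $b_1(S)=0$. Then $\Hdg(R_X)$ lies in the subring of $\KH$ generated by $\LL$ and the classes $[H^*(S^{[n]})]$.
\end{proposition}

\begin{proof}
The class $c\coloneqq[X]-\LL[S]$ satisfies the assumption of Lemma \ref{lem:curves}, and $\zeta_X(t)=\zeta_S(\LL t)\zeta_c(t)$. By \eqref{eq:Gottsche} and induction on $n$, the class $[S^{(n)}]$ is a polynomial in $\LL$ and $[S^{[1]}],\dots,[S^{[n]}]$.
\end{proof}

\section{An obstruction to relations with symmetric powers}\label{sec:obstruction}

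In this section we show how one special member of a family of fourfolds rules out relations for the very general member. We need the special member to have the following properties.

\begin{definition}\label{def:test}
Let $X$ be a smooth connected projective fourfold with vanishing odd Betti numbers, and let $e\in A(X)$. We call $(X,e)$ a \emph{test pair} if:
\begin{enumerate}
\item[(i)] $[X]-\LL[S]\in\Cur$ for a smooth connected projective surface $S$ with $b_1(S)=0$;
\item[(ii)] $T(X)$ is even and of K3 type, $\End_{\mathrm{Hodge}}(T(X)_\Q)=\Q$, and $\rk T(X)\geq\rk A(X)+5$;
\item[(iii)] $e^2=p\in\{2,3\}$ and $e\cdot A(X)\subset p\Z$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:obstruction}
Let $\cX\to B$ be a smooth projective family of fourfolds over a smooth connected variety, and let $e\in H^4(\cX)$ be the class of an algebraic cycle, with restrictions $e_b\in H^4(X_b)$. Assume that $(X_0,e_0)$ is a test pair for some point $0\in B$. Then the following holds for very general $b\in B$.

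Let $V$ be a smooth projective variety such that a Tate twist of $e_b^\perp\subset H^4(X_b)$ is a direct summand of $H^*(V)$ in $\HS$. Then $f(\LL)[V]\notin R_{X_b}$ for every non-zero $f\in\Z[t]$.
\end{theorem}

The proof has two parts. We first construct an additive invariant which vanishes on $\Hdg(R_{X_0})$, and then we move from $b$ to $0$.

Let $(X,e)$ be a test pair. Let $\cT$ be the category of rational Hodge structures generated by $H^4(X,\Q)$ and $\Q(1)$ under sums, tensor products, duals and direct summands. The Hodge group of $H^4(X,\Q)$ acts on every object of $\cT$. The action commutes with morphisms of Hodge structures, is compatible with tensor products, and is trivial on $\Q(1)$. By (ii) and Zarhin's theorem \cite{Zar83}, this Hodge group is $\SO(T(X)_\Q)$. We fix an element
\[
g\in\SO(T(X)\otimes\Q_p)
\]
given by Lemma \ref{lem:g} for $A(X)\subset H^4(X)$. It acts on $N\otimes\Q_p$ for every $N\in\cT$, but it need not preserve a given lattice.

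\begin{definition}\label{def:defect}
For $M\in\HS$, let $M'$ be the intersection of $M$ with the largest Hodge substructure of $M_\Q$ that lies in $\cT$. Let $M''\coloneqq\bigcap_kg^k(M'_p)$. The \emph{defect} of $M$ is
\[
\delta(M)\coloneqq\rk(M/M')+\operatorname{length}(M'_p/M'')+\dim_{\mathbb{F}_p}H^1(\langle g\rangle,M'').
\]
\end{definition}

The defect is a non-negative integer. It is additive on direct sums and invariant under Tate twists. By Lemma \ref{lem:permutation}, we have $\delta(M)=0$ if and only if $M_\Q\in\cT$ and $g$ permutes a $\Z_p$-basis of $M_p$. In particular, the objects of defect zero are closed under tensor products. Lemma \ref{lem:g} says that
\begin{equation}\label{eq:defects}
\delta(H^4(X))=0,\qquad\delta(e^\perp)>0.
\end{equation}
Writing $M^w$ for the part of $M$ of weight $w$, we obtain an additive map
\[
\Delta\colon\KH\to\Z[u^{\pm1}],\qquad[M]\mapsto\sum_w\delta(M^w)u^w,
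\]
which satisfies $\Delta(\LL x)=u^2\Delta(x)$.

\begin{proposition}\label{prop:vanishing}
For a test pair $(X,e)$, the map $\Delta$ vanishes on $\Hdg(R_X)$.
\end{proposition}

\begin{proof}
Let $S$ be as in Definition \ref{def:test}. By Proposition \ref{prop:Hilbert ring}, it is enough to show that $\delta(H^*(S^{[n]}))=0$ for all $n$.

In weight four, condition (i) gives
\[
[H^4(X)]=[H^2(S)(-1)]+m[\Z(-2)]
\]
for some $m\in\Z$. Thus $\delta(H^2(S))=0$ by \eqref{eq:defects}, and $g$ permutes a basis $\beta_1,\dots,\beta_r$ of $H^2(S)_p$. The same equation shows that $H^2(S,\Q)(-1)$ is the sum of $T(X)_\Q$ and a space of Hodge classes. Hence $r\geq5$, and $g-1$ has rank $2$ on $H^2(S)_p$. It follows that $g$ moves at most four of the $\beta_i$, so it fixes one of them. After multiplying this vector by a unit, we may assume that $(\beta_i)$ is the image of a $\Z$-basis of $H^2(S)$ under an element of $\SL(H^2(S)_p)$.

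By Nakajima's theorem \cite{Nak97}, the space $\bigoplus_nH^*(S^{[n]},\Q)$ is freely generated from the vacuum $|0\rangle$ by commuting creation operators $\mathfrak a_{-k}(\alpha)$, $k\geq1$, which depend linearly on $\alpha\in H^*(S,\Q)$. The algebraic group $\operatorname{GL}(H^2(S,\Q))$ therefore acts on $H^*(S^{[n]},\Q)$ by substitution in the classes $\alpha$ of degree two. The creation operators are given by algebraic correspondences, so the maps
\[
\alpha_1\otimes\dots\otimes\alpha_s\mapsto\mathfrak a_{-k_1}(\alpha_1)\cdots\mathfrak a_{-k_s}(\alpha_s)|0\rangle
\]
are morphisms of Hodge structures up to a twist. Consequently $H^*(S^{[n]},\Q)\in\cT$, and $g$ acts on it by substitution.

For a partition $\nu$ and a class $\alpha$ of degree two, define $\mathfrak m_{\nu,\alpha}$ as follows: write the monomial symmetric function $m_\nu$ in terms of power sums, and replace the $k$-th power sum by $\mathfrak a_{-k}(\alpha)$. For $\lambda=(1^{m_1}2^{m_2}\cdots)$, put $\mathfrak a_{-\lambda}(\alpha)\coloneqq\prod_k\mathfrak a_{-k}(\alpha)^{m_k}$ and $z_\lambda\coloneqq\prod_kk^{m_k}m_k!$. Since $b_1(S)=0$, we can apply \cite[Theorem 1.2]{LQ08}, which extends \cite[Theorem 1.1]{QW05}. It states that for every $\Z$-basis $\alpha_1,\dots,\alpha_r$ of $H^2(S)$, the classes
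\begin{equation}\label{eq:basis}
\frac1{z_\lambda}\,\mathfrak a_{-\lambda}(1)\,\mathfrak a_{-\mu}(\mathrm{pt})\,\mathfrak m_{\nu^1,\alpha_1}\cdots\mathfrak m_{\nu^r,\alpha_r}|0\rangle,\qquad|\lambda|+|\mu|+\sum_i|\nu^i|=n,
\end{equation}
form a $\Z$-basis of $H^*(S^{[n]})$.

In particular, $\SL(H^2(S))$ preserves $H^*(S^{[n]})$. As $\SL_r(\Z)$ is dense in $\SL_r(\Z_p)$, the group $\SL(H^2(S)_p)$ preserves $H^*(S^{[n]})_p$. So the classes \eqref{eq:basis} with $\alpha_i=\beta_i$ form a $\Z_p$-basis of $H^*(S^{[n]})_p$. This basis is permuted by $g$.
\end{proof}

To compare different fibres, we replace symmetric powers by smooth projective varieties, uniformly over the base.

\begin{lemma}\label{lem:models}
Let $\cX\to B$ be a smooth projective morphism of relative dimension $d$ to a smooth variety, and let $n\geq1$. There are finitely many smooth projective morphisms $\cW_i\to B$ and integers $n_i$ such that
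\[
[X_b^{(n)}]=\sum_in_i[W_{i,b}]\qquad\text{for all }b\in B.
\]
\end{lemma}

\begin{proof}
Call a $B$-variety $\cV$ \emph{locally trivial} if every point has an \'etale neighbourhood $U\to\cV$ that admits an \'etale $B$-morphism $U\to V\times B$, for some variety $V$.

The relative symmetric power $\Sym^n_B\cX$ is locally trivial. Indeed, consider a point $\sum m_jx_j$, where the $x_j$ are distinct, and choose \'etale $B$-morphisms $U_j\to\mathbb{A}^d\times B$ on neighbourhoods of the $x_j$. The fibre product of the $\Sym_B^{m_j}U_j$ maps to $\Sym^n_B\cX$ and to $\prod_j(\mathbb{A}^d)^{(m_j)}\times B$. Both maps induce isomorphisms of completed local rings at $(m_jx_j)_j$, so they are \'etale there.

We now prove the statement for the fibres of any locally trivial projective $\cV\to B$, by induction on $\dim\cV$. Let $\cV'\to\cV$ be the functorial resolution \cite[Theorem 1.2.1]{Tem12}. It is projective, it is an isomorphism over the smooth locus, and its formation commutes with smooth morphisms. Over a neighbourhood $U$ as above it is thus pulled back from the resolution of $V$, and so $\cV'$ is smooth over $B$. For the same reason, the singular locus $\mathcal{S}\subset\cV$ and its reduced preimage $\mathcal{E}\subset\cV'$ are locally trivial. Both have smaller dimension than $\cV$, and $[\cV_b]=[\cV'_b]-[\mathcal{E}_b]+[\mathcal{S}_b]$.
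\end{proof}

\begin{proposition}\label{prop:transport}
Let $\cX\to B$ and $e$ be as in Theorem \ref{thm:obstruction}. For very general $b\in B$ there is an additive functor $\spe\colon\HS\to\HS$ which preserves weights, commutes with Tate twists, and satisfies
\[
\spe(e_b^\perp)\simeq e_0^\perp,\qquad\spe(\Hdg(R_{X_b}))\subset\Hdg(R_{X_0}).
\]
\end{proposition}

\begin{proof}
Consider the countable collection of smooth projective $B$-schemes formed by $B$, $\cX$, the $\cW_i$ of Lemma \ref{lem:models} for all $n$, and their fibre products. Their rational cohomology and its Tate twists give countably many variations of Hodge structure. Pull these back to the universal cover of $B$. A flat rational homomorphism between two of them is a morphism of Hodge structures on a closed analytic subset. We take $b$ outside the images of those of these countably many subsets that are proper, and we fix a path from $b$ to $0$. Then every morphism of Hodge structures between the fibres at $b$ remains a morphism of Hodge structures after parallel transport to $0$.

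Let $\mathcal{N}$ be the category of direct summands of finite sums of these fibres at $b$. If $N\in\mathcal{N}$ is cut out by a projector, then the transported projector defines a new polarisable Hodge structure on the vector space $N$. Every morphism in $\mathcal{N}$ respects the new structures. In particular, they do not depend on the presentation of $N$.

For $M\in\HS$, let $\spe(M)$ be the intersection of $M$ with the largest substructure of $M_\Q$ that lies in $\mathcal{N}$, equipped with the new Hodge structure. This functor is additive, preserves weights and commutes with twists. Parallel transport gives $\spe(H^*(W_b))\simeq H^*(W_0)$ for every $\cW$ in our collection. Since it takes $e_b$ to $e_0$, it also gives $\spe(e_b^\perp)\simeq e_0^\perp$. By Lemma \ref{lem:models}, the functor $\spe$ sends the realisation of a monomial in $\LL$ and the $[X_b^{(n)}]$ to the realisation of the same monomial for $X_0$.
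\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:obstruction}]
Let $\Delta$ be the map attached to the test pair $(X_0,e_0)$, and set
\[
\Phi\coloneqq\Delta\circ\spe\circ\Hdg\colon\KV\to\Z[u^{\pm1}].
\]
This map is additive and satisfies $\Phi(\LL x)=u^2\Phi(x)$. It vanishes on $R_{X_b}$ by Propositions \ref{prop:vanishing} and \ref{prop:transport}. On the other hand, a Tate twist of $e_0^\perp$ is a direct summand of $\spe(H^*(V))$. Defects are non-negative, so $\Phi[V]\neq0$ by \eqref{eq:defects}. Hence $\Phi(f(\LL)[V])=f(u^2)\,\Phi[V]\neq0$.
\end{proof}

\begin{remark}\label{rem:completion}
If $\dim W\leq d$, then $\Phi[W]$ has degree at most $2d$. So $\Phi$ extends to a continuous map from the dimensional completion of $\KV[\LL^{-1}]$ to $\Z((u^{-1}))$. It follows that $[V]$ does not even lie in the closure of $R_{X_b}[\LL^{-1}]$ in the completed ring.
\end{remark}

\section{Examples of test pairs}

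We need one test pair for cubic fourfolds and two for Gushel--Mukai fourfolds. We compute their classes from fibrations. An identity between classes over the generic point of a base spreads out to a dense open subset, which gives the following lemma.

\begin{lemma}\label{lem:spread}
Let $W\to C$ be a morphism of varieties with $\dim C\leq1$. Assume that for every point $x$ of the scheme $C$, the class of the fibre in $K_0(\operatorname{Var}_{\kappa(x)})$ is a $\Z[\LL]$-linear combination of spectra of finite extensions of $\kappa(x)$. Then $[W]\in\Cur$.\qed
\end{lemma}

For a cubic fourfold, condition (iii) of Definition \ref{def:test} with $e=h^2$ says that all surfaces in it have degree divisible by $3$. This excludes Pfaffian cubics and cubics containing a plane. We use the Hassett divisor $\mathcal{C}_{18}$ instead.

\begin{theorem}[{\cite{AHTV19}}]\label{thm:AHTV}
There is a dense open subset $U\subset\mathcal{C}_{18}$ with the following properties.
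\begin{enumerate}
\item Every $Y\in U$ contains a smooth elliptic ruled surface $E$ such that $\Bl_EY$ has a flat morphism $\pi$ to $\PP^2$ whose fibres are sextic del Pezzo surfaces with at most Du Val singularities. The discriminant of $\pi$ is the union of two sextic curves $B_I$ and $B_{II}$, and $B_I$ is smooth. The fibre over a general point of either curve has one singular point, of type $A_1$.
\item The two contractions of the geometric generic fibre to a plane define a double cover $S\to\PP^2$ branched along $B_I$. Its three conic pencils define a smooth triple cover $S'\to\PP^2$, simply branched along $B_{II}$.
\item If some class in $A(Y)$ has degree $1$ on a fibre, then the generic fibre of $\pi$ is rational over $\CC(\PP^2)$.
\end{enumerate}
Moreover, for all large even $m$ there is a divisor in $\mathcal{C}_{18}$ whose very general member has the lattice $A(Y)$ with basis $h^2,F,\Sigma$ and Gram matrix
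\[
K_m\coloneqq\begin{pmatrix}3&6&0\\6&18&1\\0&1&m\end{pmatrix}.
\]
\end{theorem}

Parts (1) and (2) are in \cite[\S\S1--2 and \S\S5--6]{AHTV19}. The remaining statements are in \cite[\S4]{AHTV19}, where $K_m$ is called $K_{0,m}$.

\begin{proposition}\label{prop:test cubic}
There is a smooth cubic fourfold $Y$ such that $(Y,h^2)$ is a test pair.
\end{proposition}

\begin{proof}
The lattices $K_m$ have different discriminants, so they define infinitely many divisors in $\mathcal{C}_{18}$. Choose $m>6$ and a component of the corresponding divisor that meets $U$, and let $Y$ be a very general member of it. By the local Torelli theorem, the period of $Y$ is very general in the period domain of $K_m^\perp$. Thus $T(Y)$ has rank $20$ and only scalar endomorphisms, which gives (ii). The first row of $K_m$ gives (iii).

The orthogonal complement of $h^2$ in $A(Y)$ has the basis $F-2h^2,\Sigma$, with Gram matrix $\left(\begin{smallmatrix}6&1\\1&m\end{smallmatrix}\right)$. Its only vectors of square $6$ are $\pm(F-2h^2)$. The image in $Y$ of a fibre of $\pi$ has degree $6$ and square $18$, so its class is $F$ or $4h^2-F$. In both cases $\Sigma$ has degree $\pm1$ on it. Hence the generic fibre $D$ of $\pi$ is rational over $K\coloneqq\CC(\PP^2)$.

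Let $K_2$ and $K_3$ be the \'etale $K$-algebras that define $S$ and $S'$. Blow up a $K$-point of $D$ that lies on no line. The three conics through this point become disjoint $(-1)$-curves. Contracting them gives a form $Q$ of $\PP^1\times\PP^1$ with a $K$-point, whose two rulings are parametrised by $\Spec K_2$. The blow-up of $Q$ in a $K$-point is the blow-up of $\PP^2_K$ in $\Spec K_2$. We obtain
\[
[D]=1-\LL+\LL^2+\LL[\Spec K_2]+\LL[\Spec K_3]\in K_0(\operatorname{Var}_K).
\]
This identity spreads out over the complement of a curve $C\subset\PP^2$.

Let $x$ be a generic point of $C$. The minimal resolution of the fibre over $x$ is a geometrically rational surface of degree $6$ over the function field of a complex curve. It has a rational point, and so it is rational over $\kappa(x)$ by the theorem of Manin and Iskovskikh, see \cite[\S4]{Isk96}. It is therefore obtained from the plane by blowing up and down closed points. The exceptional curve of the resolution, if there is one, is a projective line by Tsen's theorem. The fibres over closed points have classes in $\Z[\LL]$. Lemma \ref{lem:spread} now shows that $[\pi^{-1}(C)]\in\Cur$. Altogether,
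\[
[Y]+\LL[E]=[\Bl_EY]\equiv\LL[S]+\LL[S']\pmod{\Cur}.
\]

The preimage $\Gamma\subset S'$ of a general line is a triple cover of $\PP^1$ with six simple branch points. It has genus one and $\Gamma^2=3$, so $K_{S'}\cdot\Gamma=-3$. As $\Gamma$ is nef, $S'$ is birationally ruled. Thus $[S']$ and $[E]$ lie in $\Cur$. Since $S$ is a K3 surface, (i) follows.
\end{proof}

A \emph{$\sigma$-plane} in $\Gr(2,V_5)$ is a plane of the form $\PP(V_1\wedge V_4)$, where $V_1\subset V_4\subset V_5$ are subspaces of the indicated dimensions. A \emph{$\tau$-quadric} is a two-dimensional linear section of some $\Gr(2,V_4)$.

\begin{proposition}\label{prop:test GM}
Let $X_1$ be very general among the Gushel--Mukai fourfolds containing a $\sigma$-plane, and let $X_2$ be very general among those containing a $\tau$-quadric. Then $(X_1,e_1)$ and $(X_2,e_2)$ are test pairs.
\end{proposition}

\begin{proof}
By \cite[\S7.1 and \S7.3]{DIM15}, each of the two families dominates a Noether--Lefschetz divisor in the period space. Hence $A(X_i)$ has rank $3$, and $T(X_i)$ has rank $21$ and only scalar endomorphisms. This gives (ii).

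The map $A(X_i)\to(\Z/2)^2$, $a\mapsto(a\cdot e_1,a\cdot e_2)$, factors through the infinite cyclic group $A(X_i)/\langle e_1,e_2\rangle$. Its image thus has order at most $2$. The degrees of $(\sigma_{1,1},\sigma_2)$ are $(0,1)$ on a $\sigma$-plane and $(1,1)$ on a $\tau$-quadric. So these surfaces map to $(0,1)$ and $(1,0)$, respectively. It follows that $e_i\cdot A(X_i)\subset2\Z$, which is (iii).

The blow-up of $X_1$ along its plane is the blow-up of a smooth quadric fourfold along a smooth surface birational to a K3 surface \cite[\S7.1]{DIM15}. This proves (i) for $X_1$.

We compute the class of $X_2$ directly. Its hyperplane is given by a skew form $\eta$ of rank $4$ on $V_5$, whose kernel is complementary to $V_4$. Using this splitting, write the points of $\bigwedge^2V_5$ as $(\omega,v)\in\bigwedge^2V_4\oplus V_4$. Then $X_2$ is defined by
\[
\omega\wedge\omega=0,\qquad\omega\wedge v=0,\qquad\eta(\omega)=0,\qquad\ell_1(\omega)\ell_2(\omega)+\beta_v(\omega)+q(v)=0.
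\]
Here $\ell_1,\ell_2\in\bigwedge^2V_4^\vee$, the linear map $\beta\colon V_4\to\bigwedge^2V_4^\vee$ and the quadratic form $q$ are general, and the $\tau$-quadric is given by $v=0$, $\ell_1(\omega)=0$. The locus $v=0$ in $X_2$ is a union of two quadric surfaces, so its class lies in $\Cur$. Its complement maps to $\PP(V_4)$. The fibre over $[v]$ is the affine conic defined by the last equation in the plane
\[
N_v\coloneqq\{\omega\in v\wedge V_4\mid\eta(\omega)=0\}.
\]

Let $Q\subset\PP(V_4)$ be the locus where $\ell_1$ and $\ell_2$ are dependent on $N_v$. It is swept out by the lines that are isotropic for $\eta$, $\ell_1$ and $\ell_2$, so it is a smooth quadric surface. Over a dense open subset of $Q$, the forms $\ell_1$ and $\beta_v$ are coordinates on $N_v$, and the conic is a parabola, isomorphic to $\mathbb{A}^1$. Over the rest of $Q$ we can apply Lemma \ref{lem:spread}, by Tsen's theorem. So the part of $X_2$ over $Q$ has class in $\Cur$.

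For $[v]\notin Q$, there are unique $s_1,s_2$ with $\beta_v=-s_1\ell_1-s_2\ell_2$ on $N_v$. The conic is then
\[
(\ell_1-s_2)(\ell_2-s_1)=s_1s_2-q(v).
\]
This part of $X_2$ therefore has class $(\LL-1)[\PP^3\setminus Q]+\LL[S^\circ]$, where $S^\circ\subset\PP^3\setminus Q$ is the surface $s_1s_2=q(v)$.

Put $\varphi\coloneqq s_0\eta+s_1\ell_1+s_2\ell_2+\beta_v$. Then $S^\circ$ is isomorphic to a non-empty open subset of
\[
S\coloneqq\{[s_0:s_1:s_2:v]\in\PP^6\mid\varphi(v,-)=0,\ \varphi\wedge\varphi=0,\ s_1s_2=q(v)\}.
\]
The first two conditions define a copy of $\Gr(2,5)$ in $\PP(\bigwedge^2V_4^\vee\oplus V_4)$, and our $\PP^6$ is a general linear subspace. They thus cut out a smooth quintic del Pezzo threefold in $\PP^6$. On this threefold, consider the linear system spanned by $s_1s_2$ and all quadratic forms in $v$. Its base locus consists of the four simple zeros of $s_1s_2$ on the smooth conic $v=0$. A general member is smooth at these points, and it is smooth elsewhere by Bertini's theorem. Hence $S$ is a K3 surface, and $[X_2]-\LL[S]\in\Cur$.
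\end{proof}

\section{Implications for twisted cubics and conics}

We keep the notation of Section \ref{sec:fourfolds}.

\begin{theorem}\label{thm:cubic}
Let $Y$ be a very general cubic fourfold. Let $M=Z(Y)$ or, more generally, let $M=M_\sigma(v)$ for a primitive $v\in A_2$ with $3\mid v^2$. Then $f(\LL)[M]\notin R_Y$ for every non-zero $f\in\Z[t]$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:obstruction} to the universal family of smooth cubics in $\PP^5$ and the class $e=h^2$. Proposition \ref{prop:test cubic} provides a test pair, and Lemma \ref{lem:H2 cubic} provides the direct summand.
\end{proof}

\begin{corollary}\label{cor:degree four}
Let $Y$ be a very general cubic fourfold. Let $P_0,P_1\in\Z[t,y_1,\dots,y_4]$ have degree at most $4$, where $\deg t=0$ and $\deg y_n=n$. If
\[
P_1\bigl(\LL,[Y],\dots,[Y^{(4)}]\bigr)\,[Z(Y)]=P_0\bigl(\LL,[Y],\dots,[Y^{(4)}]\bigr),
\]
then $P_0=P_1=0$.
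\end{corollary}

\begin{proof}
Let $\cT$ be the tensor category generated by $H^4(Y,\Q)$ and $\Q(1)$. Given a class in $\KV$, take its rational Hodge realisation and discard the simple constituents that are not in $\cT$. Since $\cT$ is closed under duals, this operation commutes with multiplication by objects of $\cT$. Next take the character on a maximal torus of the Hodge group, which is a form of $\SO_{22}$, and record weights by a variable $u$. The result lies in $\Z[u^{\pm1}][x_1^{\pm1},\dots,x_{11}^{\pm1}]$. We grade this domain by the total degree in the $x_i$.

The class $[Y^{(n)}]$ gives the character of $\Sym^nH^*(Y,\Q)$. Its leading form is $u^{4n}$ times the $n$-th complete symmetric polynomial in $x_1,\dots,x_{11}$. For $1\leq n\leq4$ these forms are algebraically independent over $\Z[u^{\pm1}]$. Hence a non-zero $P_i$ gives a non-zero character whose leading form has degree $\deg P_i$.

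The cohomology of $Z(Y)$ contains $\Sym^4H^2(Z(Y),\Q)$ by \cite{Ver96}, so its character has a leading form of degree at least $4$. If $P_1\neq0$, we conclude that $\deg P_1=0$. Then $P_1\in\Z[t]$, contradicting Theorem \ref{thm:cubic}. So $P_1=0$, and then also $P_0=0$.
\end{proof}

\begin{remark}\label{rem:evidence}
Put $s\coloneqq\LL^{-1}([Y]-1-\LL^2-\LL^4)$. The right-hand side of Conjecture \ref{conj:Popov} is $\LL^4$ times the expression for $[S^{[4]}]$ in \eqref{eq:Gottsche}, with $[S]$ replaced by $s$. The rational Hodge realisation of $s$ has the shape of the cohomology of a K3 surface with $H^2=(h^2)^\perp_\Q(1)$. Now $Z(Y)$ is of $\mathrm{K3}^{[4]}$-type \cite{AL17}, and the rational Hodge structure of such a manifold is given by a universal expression in its second cohomology \cite{GKLR22}. So the conjecture holds for rational Hodge structures.

For a general Pfaffian cubic it even holds in $\KV$. In that case $[Y]=1+\LL^2+\LL^4+\LL[S]$ for the associated K3 surface $S$ \cite[\S5]{IMOU20}, and $Z(Y)$ is birational to $S^{[4]}$ \cite{AL17}. Birational projective hyperk\"ahler manifolds have the same class \cite[\S5]{MM25}. Thus Theorem \ref{thm:cubic} does not extend to all cubic fourfolds without planes.
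\end{remark}

\begin{theorem}\label{thm:GM}
Let $X$ be a very general Gushel--Mukai fourfold, and let $M$ be $\widetilde Y_A$ or $\widetilde Y_{A^\perp}$. Then $f(\LL)[M]\notin R_X$ for every non-zero $f\in\Z[t]$.
\end{theorem}

\begin{proof}
The pairs of a hyperplane and a quadric that cut out a smooth fourfold transversally in $\Gr(2,5)$ form a smooth connected variety. By Proposition \ref{prop:test GM}, Theorem \ref{thm:obstruction} applies to the family over this variety, both with $e=e_1$ and with $e=e_2$. By Lemma \ref{lem:H2 GM}, one of these two choices covers $M$.
\end{proof}

\end{document}
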